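\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\title{\textbf{On Exceptional APN Polynomials of Odd Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aubry, McGuire and Rodier conjectured that a polynomial which is almost perfect nonlinear on infinitely many finite fields of characteristic two is equivalent to a Gold or a Kasami--Welch monomial. We prove this for polynomials of Kasami--Welch degree, the odd degrees in which the problem was still open. It follows that the conjecture holds in every degree not divisible by four, with an explicit bound on the size of the field.
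\end{abstract}

\section{Introduction}

Let $F$ be a finite field of characteristic two. A polynomial $f\in F[x]$ is \emph{almost perfect nonlinear} (APN) on $F$ if, for all $u\in F^*$ and $c\in F$, the equation
\begin{equation}\label{eq:apn}
f(x+u)+f(x)=c
\end{equation}
has at most two solutions in $F$. These functions offer the best possible resistance to differential cryptanalysis \cite{Nyb}. They are also important in coding theory, where they define binary codes that correct two errors \cite{CCZ}.

The two classical examples are the monomials $x^d$ where $d$ is a \emph{Gold number} $2^k+1$ or a \emph{Kasami--Welch number} $4^k-2^k+1$. They are APN on $\FF_{2^n}$ whenever $\gcd(k,n)=1$. In particular they are \emph{exceptional}, meaning APN on infinitely many finite fields. Hernando and McGuire \cite{HM}, completing a program begun in \cite{JW,JMW}, showed that there are no other exceptional monomials of odd degree. Aubry, McGuire and Rodier \cite{AMR} then conjectured that every exceptional APN polynomial is equivalent, in the sense of \cite{CCZ}, to one of these monomials.

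They proved their conjecture for odd degrees that are neither Gold nor Kasami--Welch numbers, and they reduced the degrees congruent to $2$ modulo $4$ to the odd ones. The Gold degrees were recently settled by Agrinsoni, Janwa and Delgado \cite{AJD}. For the Kasami--Welch degrees, the results that we know of impose conditions on the lower terms of the polynomial, see F\'erard, Oyono and Rodier \cite{FOR}, F\'erard \cite{Fer}, and the survey part of \cite{DJ}. In this paper we remove all such conditions, and so complete the classification in odd degree.

We call a polynomial \emph{affine} if each of its exponents is zero or a power of two. Adding an affine polynomial does not affect the APN property.

\begin{theorem}\label{thm:main}
Let $f\in F[x]$ have degree $D\geq 3$ not divisible by $4$, and suppose that $|F|\geq 20D^{13/3}$. If $f$ is APN on $F$, then $D$ or $D/2$ is a Gold or Kasami--Welch number, and
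\[ f(x)=a(x+b)^D+A(x) \]
with $a,b\in F$ and $A\in F[x]$ affine. In particular, the conjecture of Aubry, McGuire and Rodier holds in every degree not divisible by $4$.
\end{theorem}

As in the earlier work, the proof goes through the polynomial
\[ \phi_f=\frac{f(x_1)+f(x_2)+f(x_3)+f(x_1+x_2+x_3)}{(x_1+x_2)(x_1+x_3)(x_2+x_3)}. \]
The new ingredient is the following geometric statement.

\begin{theorem}\label{thm:kasami}
Let $q=2^k\geq 4$, and let $f\in\overline{\FF}_2[x]$ have degree $d=q^2-q+1$. Suppose that $f$ is not of the form $a(x+b)^d+A(x)$ with $A$ affine. Then $\phi_f$ has an absolutely irreducible factor of degree greater than $\frac12\deg\phi_f$.
\end{theorem}

Such a factor is unique, and hence it is defined over the same field as $f$. To find it we degenerate $f$ to $x^d$. The plane curve attached to $x^d$ has many ordinary points of multiplicity $q+1$, while each of its components has at most two branches through any point. If all factors of $\phi_f$ were small, the branches at these points would be divided among different factors. The second term of $f$ would then have to satisfy vanishing conditions that no exponent can meet.

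In Section 2 we fix the notation and describe the degeneration. Section 3 studies the curve of the Kasami--Welch monomial, and Section 4 proves Theorem \ref{thm:kasami}. In Section 5 we deduce Theorem \ref{thm:main}, and we include a short proof for the Gold degrees in the form that we need. We do not prove the conjecture in degrees divisible by four; Section 6 explains what changes there.

\section{Notation and Preliminaries}

\subsection{The surface of a polynomial}

We work over $\KK=\overline{\FF}_2$, and irreducibility always refers to this field. Let $\Pi\subset\KK^4$ be the hyperplane $x_1+x_2+x_3+x_4=0$. For $f\in\KK[x]$ and $j\geq 0$ we consider the polynomial functions on $\Pi$ given by
\[ S_f=\sum_{i=1}^4 f(x_i),\qquad S_j=\sum_{i=1}^4x_i^j. \]
We have $S_{2j}=S_j^2$. Moreover, $S_j=0$ if and only if $j$ is zero or a power of two, as one sees by setting $x_4=0$. Every $S_f$ is divisible by
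\[ S_3=(x_1+x_2)(x_1+x_3)(x_2+x_3), \]
and $\phi_f=S_f/S_3$. We call the three factors of $S_3$ \emph{trivial}, and we use the same word for the lines that they define in $\PP(\Pi)\cong\PP^2$. A point of $\Pi$ has four distinct coordinates exactly when $S_3\neq0$ there.

Now let $f\in F[x]$, and let $\sigma$ be the Frobenius automorphism of $\KK$ over $F$. It permutes the irreducible factors of $S_f$, taken up to scalars, and we call a factor \emph{stable} if it is fixed. The next criterion is standard, see \cite{Rod09,AMR}.

\begin{lemma}\label{lem:criterion}
Let $f\in F[x]$ be a non-affine polynomial of degree $D$, with $|F|\geq20D^{13/3}$. If $S_f$ has a stable irreducible factor that is not trivial, then $f$ is not APN on $F$.
\end{lemma}

\begin{proof}
Let $G$ be such a factor, of degree $\delta\leq D$, and put $Q=|F|$. If we scale one coefficient of $G$ to be $1$, then all coefficients lie in $F$. By the estimate of Cafure and Matera for absolutely irreducible hypersurfaces \cite{CM}, the number of zeros of $G$ in $\Pi(F)\cong F^3$ differs from $Q^2$ by at most
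\[ (\delta-1)(\delta-2)Q^{3/2}+5\delta^{13/3}Q. \]
At most $3\delta Q$ of these zeros lie on $S_3=0$. Our hypothesis gives $D^2Q^{3/2}+8D^{13/3}Q<Q^2$, so $S_f$ has a zero in $\Pi(F)$ with four distinct coordinates. All four solve \eqref{eq:apn} for $u=x_1+x_2$ and $c=f(x_1)+f(x_2)$.
\end{proof}

\subsection{Degeneration to the leading monomial}

Suppose that $f$ is monic of odd degree $d\geq3$. The partial derivatives of $S_d$ with respect to $x_1,x_2,x_3$ are $x_i^{d-1}+x_4^{d-1}$. They have finitely many common zeros in $\PP(\Pi)$, so $S_d$ is squarefree. We write
\begin{equation}\label{eq:factors}
S_f=G_1\cdots G_r,\qquad S_d=P_1\cdots P_r,
\end{equation}
where the $G_i$ are irreducible and $P_i$ is the homogeneous part of top degree of $G_i$. The $P_i$ are pairwise coprime, though they need not be irreducible. In particular, each trivial factor occurs exactly once among the $G_i$, and so does not divide $\phi_f$.

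If $f-x^d$ is not affine, we let $N<d$ be its largest exponent that is neither zero nor a power of two. We call the corresponding term $cx^N$ the \emph{second term} of $f$. The comparison of homogeneous parts in the next lemma is the usual starting point in this subject, compare \cite{AMR,FOR,AJD}.

\begin{lemma}\label{lem:firstorder}
If $f$ has second term $cx^N$, then there are forms $R_i$, each zero or of degree $\deg P_i-(d-N)$, such that
\begin{equation}\label{eq:firstorder}
cS_N=\sum_{i=1}^rR_i\,\frac{S_d}{P_i}.
\end{equation}
\end{lemma}

\begin{proof}
For a new variable $s$, put $G_i(\mathbf{x};s)=s^{\deg G_i}G_i(\mathbf{x}/s)$. Then
\[ \prod_iG_i(\mathbf{x};s)=S_d+cs^{d-N}S_N+O(s^{d-N+1}). \]
Let $m$ be the smallest positive exponent of $s$ that occurs in some $G_i(\mathbf{x};s)$, and let $R_i$ be the coefficient of $s^m$ in $G_i(\mathbf{x};s)$. The product is also equal to $S_d+s^m\sum_iR_iS_d/P_i+O(s^{m+1})$. If this sum were zero, each $P_i$ would divide $R_i$ by coprimality. This is impossible for a nonzero $R_i$, which has smaller degree than $P_i$. Hence $m=d-N$, and \eqref{eq:firstorder} follows.
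\end{proof}

We will use this identity locally. For a smooth branch $\beta$ of a plane curve at a point $p$, we write $\ord_\beta$ for the order of vanishing at $p$ of the restriction to $\beta$. It may be infinite.

\begin{corollary}\label{cor:branch}
In the situation of Lemma \ref{lem:firstorder}, let $\beta$ be a smooth branch at $p$ of the curve $\{P_i=0\}\subset\PP(\Pi)$. Then
\[ \ord_\beta S_N\geq\mult_pS_d-\mult_pP_i. \]
\end{corollary}

\begin{proof}
On $\beta$, the identity \eqref{eq:firstorder} becomes $cS_N=R_i\prod_{l\neq i}P_l$. We conclude since $\ord_\beta P_l\geq\mult_pP_l$ for every $l$.
\end{proof}

\section{The Kasami--Welch curve}

In this section and the next one we fix $q=2^k\geq4$ and $d=q^2-q+1$. Note that
\[ d-1=q(q-1),\qquad d(q+1)=q^3+1. \]
We study the plane curve $C=\{S_d=0\}\subset\PP(\Pi)$.

\subsection{The components}

The factorization of $S_d$ is due to Janwa and Wilson \cite{JW}. We need to control the singularities of the individual components, so we derive it from a parametrization. Up to a change of coordinates, each component of degree $q+1$ is the rational curve studied by Ballico and Hefez \cite{BH}.

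\begin{proposition}\label{prop:components}
The curve $C$ is the union of the three trivial lines and of $q-2$ distinct irreducible curves $C_\alpha$ of degree $q+1$, indexed by $\alpha\in\FF_q\setminus\FF_2$. Each $C_\alpha$ has multiplicity at most $2$ at every point.
\end{proposition}

\begin{proof}
Consider the morphism
\[ \nu\colon\PP^1\longrightarrow\PP^2,\qquad (s:t)\mapsto(U:V:W)=(s^{q+1}:s^qt+st^q:t^{q+1}). \]
It is an immersion, since $V$ has derivative $1$ in each of the charts $t=1$ and $s=1$. The factorization
\[ UX^2+VXY+WY^2=(sX+tY)(s^qX+t^qY) \]
shows that each fiber has at most two points. It also shows that $\nu$ is injective outside $\PP^1(\FF_{q^2})$. Hence $\nu$ is birational onto a curve of degree $q+1$ whose points have multiplicity at most $2$.

For $\alpha\in\FF_q\setminus\FF_2$, we let $C_\alpha$ be the curve parametrized by
\begin{align*}
x_1&=\alpha(\alpha+1)t^{q+1}=\alpha(\alpha+1)W, & x_3&=\alpha(s+t)^{q+1}=\alpha(U+V+W),\\
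x_2&=(\alpha+1)s^{q+1}=(\alpha+1)U, & x_4&=(s+\alpha t)^{q+1}=U+\alpha V+\alpha^2W.
\end{align*}
These four linear forms in $U,V,W$ add up to zero and define an isomorphism $\KK^3\to\Pi$. Thus $C_\alpha$ is projectively equivalent to the image of $\nu$.

Raising the $x_i$ to the power $d$ fixes the scalar factors, which lie in $\FF_q$, and replaces the exponent $q+1$ with $q^3+1$. The same computation with $q^3$ in place of $q$ therefore gives $\sum x_i^d=0$, so that $C_\alpha\subset C$. The curves $C_\alpha$ are distinct, because $C_\alpha$ meets $x_1=0$ only at $(0:\alpha+1:\alpha:1)$. Finally, $3+(q-2)(q+1)=d$, so there are no further components.
\end{proof}

\subsection{The singular points}

Let $\Sigma\subset\PP(\Pi)$ be the set of points $p=(p_1:p_2:p_3:p_4)$ with all $p_i\in\FF_q^*$. Around such a point we use the affine chart
\begin{equation}\label{eq:chart}
x_i=p_i(1+\eta_i),\qquad\text{where}\quad\eta_4=0,\quad\sum_ip_i\eta_i=0.
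\end{equation}
The following computation is a special case of the analysis of singularities in \cite{JMW,HM}.

\begin{proposition}\label{prop:singular}
At each $p\in\Sigma$, the curve $C$ has exactly $q+1$ branches. They are smooth and have distinct tangents.
\end{proposition}

\begin{proof}
We have $p_i^d=p_i$ and
\[ (1+\eta)^d=(1+\eta)(1+\eta^q)^{q-1}=1+\eta+\eta^q+\eta^{q+1}+O(\eta^{2q}). \]
The sums $\sum p_i$, $\sum p_i\eta_i$ and $\sum p_i\eta_i^q=(\sum p_i\eta_i)^q$ all vanish. Hence $S_d=H+(\text{higher terms})$, where $H=\sum p_i\eta_i^{q+1}$. We must show that $H$ is nonzero and squarefree on the plane $E$ of the vectors $\eta$ in \eqref{eq:chart}.

The bilinear form $\langle\xi,\eta\rangle=\sum p_i\xi_i\eta_i$ is nondegenerate on $\KK^4$, and $\mathbf{1}=(1,1,1,1)$ is isotropic. As $E$ is a complement of $\mathbf{1}$ in $\mathbf{1}^\perp$, the form is nondegenerate on $E$. The differential of $H$ at $\eta\in E$ is $\xi\mapsto\langle\xi,\eta^{(q)}\rangle$, where $\eta^{(q)}=(\eta_1^q,\dots,\eta_4^q)$ again lies in $E$. So the differential vanishes only at $\eta=0$, as required.
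\end{proof}

\begin{example}\label{ex:13}
For $q=4$ we have $d=13$, and $C$ consists of three lines and two conjugate quintics. Let $\omega\in\FF_4\setminus\FF_2$. The set $\Sigma$ consists of $(1:1:1:1)$ and the six points obtained by permuting the coordinates of $(1:1:\omega:\omega)$. The first point lies on the three lines and on one branch of each quintic. Each of the other six lies on one line and is a node of both quintics. This accounts for the $1+6\cdot4=25$ intersections of the quintics. $\triangle$
\end{example}

\section{Polynomials of Kasami--Welch degree}

Before proving Theorem \ref{thm:kasami}, we show the idea on an example.

\begin{example}
Let $f=x^{13}+x^{10}+(\text{any lower terms})$. If $\phi_f$ were reducible, its two factors would degenerate to the two quintics of Example \ref{ex:13}. By Corollary \ref{cor:branch}, the form $S_{10}=S_5^2$ would then vanish to order at least $5-2=3$ along each of their four branches at $(1:1:\omega:\omega)$. But in the chart \eqref{eq:chart} we have $S_5=\eta_3+(\text{higher terms})$, so the order is exactly $2$ along every branch not tangent to $\eta_3=0$. Hence $\phi_f$ is irreducible. $\triangle$
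\end{example}

In general we need two lemmas. By the \emph{initial form} of $S_N$ at $p\in\Sigma$ we mean its nonzero homogeneous part of lowest degree in the chart \eqref{eq:chart}.

\begin{lemma}\label{lem:vanishing}
Let $f$ be monic of degree $d$ with second term $cx^N$. Suppose that every irreducible factor of $\phi_f$ has degree at most $\frac12\deg\phi_f$. Then there is no $p\in\Sigma$ at which the initial form of $S_N$ is $\gamma\ell^m$, with $\gamma\in\KK^*$, $\ell$ a nonzero linear form and $0\leq m\leq q/2$.
\end{lemma}

\begin{proof}
We have $\deg\phi_f=(q-2)(q+1)$. By Proposition \ref{prop:components}, each $P_i$ in \eqref{eq:factors} defines either a trivial line or a union of at most $(q-2)/2$ of the curves $C_\alpha$. In both cases the multiplicity $\mu_i=\mult_pP_i$ is at most $q-2$. On the other hand, $\sum\mu_i=q+1$ by Proposition \ref{prop:singular}.

Number the factors so that $\mu_1$ is the largest multiplicity. Then at least three branches of $C$ at $p$ belong to factors $P_i$ with $i\neq1$. For these factors $2\mu_i\leq\mu_1+\mu_i\leq q+1$, so $\mu_i\leq q/2$. Corollary \ref{cor:branch} now gives
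\[ \ord_\beta S_N\geq q/2+1 \]
along at least three branches $\beta$. Their tangents are distinct, so one of them is not tangent to $\ell=0$. If the initial form were $\gamma\ell^m$, the order along this branch would be exactly $m\leq q/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exponents}
Let $0<N<q(q-1)$ be an integer that is not a power of two. Then there is a point $p\in\Sigma$ at which the initial form of $S_N$ is $\gamma\ell^m$, with $\gamma\in\KK^*$, $\ell$ a nonzero linear form and $0\leq m\leq q/2$.
\end{lemma}

\begin{proof}
Write $N=2^ej$ with $j\geq3$ odd, so that $S_N=S_j^{2^e}$.

Suppose first that $2^e\geq q$. Then $j<q-1$. The polynomial $g(x)=(x+1)^j+x^j$ has degree $j-1$, with $0<j-1<q-2$, so it is not constant on the $q-2$ elements of $\FF_q\setminus\FF_2$. Choose $a,b$ in this set with $g(a)\neq g(b)$. Then $p=(a:a+1:b:b+1)$ lies in $\Sigma$ and $S_j(p)\neq0$. This proves the claim with $m=0$.

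From now on suppose that $2^e\leq q/2$. Let $\zeta$ generate $\FF_q^*$ and take $p=(1:1:\zeta:\zeta)$. In the chart \eqref{eq:chart} we have $\eta_1+\eta_2=\zeta\eta_3$ and
\[ S_j=(1+\eta_1)^j+(1+\eta_2)^j+\zeta^j(1+\eta_3)^j+\zeta^j. \]
The constant term is zero and the linear term is $(\zeta+\zeta^j)\eta_3$. If $j\not\equiv1\pmod{q-1}$, this is nonzero, and the claim holds with $\ell=\eta_3$ and $m=2^e$.

It remains to treat $j=1+(q-1)y$, where $y$ is positive and even. Let $2^h$ be the largest power of two dividing $y$, so $h\geq1$. From $2^ey(q-1)<N<q(q-1)$ we get $2^{e+h}<q$. Hence $2^{e+h}\leq q/2$, and in particular $h<k$. Since $j-1$ is an odd multiple of $2^h$, we have
\[ (1+\eta)^j=1+\eta+\eta^{2^h}+O(\eta^{2^h+1}). \]
As $\zeta^j=\zeta$, the terms of $S_j$ of degree less than $2^h$ vanish, and the term of degree $2^h$ is
\[ (\eta_1+\eta_2)^{2^h}+\zeta\eta_3^{2^h}=(\zeta^{2^h}+\zeta)\,\eta_3^{2^h}. \]
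This is nonzero because $0<h<k$. So the claim holds with $\ell=\eta_3$ and $m=2^{e+h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kasami}]
We may assume that $f$ is monic. Let $b$ be the coefficient of $x^{d-1}$. Since $d$ is odd, $f(x+b)$ has no term of degree $d-1$. Translation by $(b,b,b,b)$ is an automorphism of $\Pi$ that fixes $S_3$, so replacing $f(x)$ with $f(x+b)$ does not change the degrees of the factors of $\phi_f$.

After this replacement $f-x^d$ is not affine, by hypothesis, and the second term has degree $N<d-1=q(q-1)$. If all irreducible factors of $\phi_f$ had degree at most $\frac12\deg\phi_f$, Lemmas \ref{lem:vanishing} and \ref{lem:exponents} would contradict each other.
\end{proof}

\section{The classification}

To prove Theorem \ref{thm:main} we also need the Gold degrees. There the analog of Theorem \ref{thm:kasami} is false. We use the coordinates $x,u,v$ on $\Pi$ defined by
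\[ (x_1,x_2,x_3,x_4)=(x,\;x+u,\;x+v,\;x+u+v), \]
in which $S_{2^i+2^j}=u^{2^i}v^{2^j}+u^{2^j}v^{2^i}$.

\begin{example}\label{ex:nine}
For $f=x^9+ax^6+a^2x^3$ we have
\[ \phi_f=(v^3+u^2v+u^3+a)(v^3+uv^2+u^3+a). \]
No factor has more than half of the degree. However, both cubics are defined over $\FF_2(a)$. $\triangle$
\end{example}

The Gold case of the conjecture is due to Agrinsoni, Janwa and Delgado \cite{AJD}. The tools of Section 2 give a short proof of the statement that we use.

\begin{proposition}\label{prop:gold}
Let $q=2^k$, and let $f\in F[x]$ be monic of degree $q+1$, with $f-x^{q+1}$ not affine. Then $\phi_f$ has a stable irreducible factor.
\end{proposition}

\begin{proof}
The second term $cx^N$ satisfies $3\leq N\leq q-1$, so $q\geq4$. We have $S_{q+1}=u\prod_{\lambda\in\FF_q}(v+\lambda u)$. Let $\zeta$ generate $\FF_q^*$, and let $G_1$ be the irreducible factor of $\phi_f$ whose top form is divisible by $v+\zeta u$. Then
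\[ P_1=\prod_{\lambda\in B}(v+\lambda u),\qquad \zeta\in B\subset\FF_q\setminus\FF_2. \]
Distinct factors have coprime top forms, so it suffices to show that $\sigma(B)$ meets $B$. This is clear if $|B|>(q-2)/2$, so we assume $|B|\leq(q-2)/2$.

Let $2^i<2^j$ be the two smallest powers of two in the binary expansion of $N$. On the line $v=\zeta u$ we have
\[ S_N=\sum_{l\geq1}\binom{N}{l}\bigl(1+\zeta^l+(1+\zeta)^l\bigr)x^{N-l}u^l. \]
By Lucas' theorem, the first nonzero term has $l=2^i+2^j$ and coefficient $\zeta^{2^i}+\zeta^{2^j}$. Corollary \ref{cor:branch} at the point $u=v=0$ gives
\[ 2^i+2^j\geq q+1-|B|\geq q/2+2. \]
Therefore $N=q/2+2^i$ with $i\leq k-2$.

Now set $x=0$ and $u=1$ in \eqref{eq:firstorder}. The form $S_N$ becomes $\rho(v)=v^{q/2}+v^{2^i}$. The form $c^{-1}R_1S_{q+1}/P_1$ has degree $N$ and is divisible by $u$, so it becomes a polynomial $y(v)$ of degree at most $N-1$. By \eqref{eq:firstorder},
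\begin{equation}\label{eq:values}
y=\rho\ \text{ on } B,\qquad y=0\ \text{ on }\FF_q\setminus B.
\end{equation}

Suppose that $i\leq k-3$. Write $y=a\rho+b$, with polynomials $a,b$ such that $\deg a<2^i$ and $\deg b<q/2$. By \eqref{eq:values}, the polynomial $y^2+\rho y$ vanishes on $\FF_q$. Since $\rho^2=v+v^{2^{i+1}}$ there, so does
\[ (a^2+a)(v+v^{2^{i+1}})+b(b+\rho). \]
The first summand has degree less than $2^{i+2}\leq q/2$. If $b\neq0$, the second has degree between $q/2$ and $q-1$, so the sum could not have $q$ roots. Hence $b=0$, and then $a^2+a=0$. As $y(\zeta)=\rho(\zeta)\neq0$, we get $y=\rho$. Thus $y(\sigma(\zeta))\neq0$, which means that $\sigma(\zeta)\in B$.

Suppose instead that $i=k-2$. For $0\leq m<q/4$, the polynomial $v^my(v)$ has degree at most $q-2$, so its values on $\FF_q$ add up to zero. By \eqref{eq:values} this says that $\sum_{\lambda\in B}\lambda^m\rho(\lambda)=0$. Put $\pi(n)=\sum_{\lambda\in B}\lambda^n$. Taking fourth powers, and using $\rho(\lambda)^4=\lambda^2+\lambda$, we obtain
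\begin{equation}\label{eq:swap}
\pi(4m+1)=\pi(4m+2)\qquad\text{for }0\leq m<q/4.
\end{equation}
View $n\in\{0,\dots,q-1\}$ as a word of $k$ binary digits. Equation \eqref{eq:swap} says that $\pi(n)$ is unchanged when the last two digits are swapped. A cyclic shift of the digits replaces $\pi(n)$ with $\pi(n)^2$, and squaring is injective. It follows that $\pi(n)$ is unchanged when any two adjacent digits are swapped, and hence under all permutations of the digits. In particular $\pi(n)^2=\pi(n)$ for every $n$. So the subsets $B$ and $\{\lambda^2:\lambda\in B\}$ of $\FF_q^*$ have the same power sums, and they coincide by the Vandermonde determinant. Since $\sigma$ is a power of the squaring map, $\sigma(B)=B$.
\end{proof}

For the other odd degrees we use the theorem of Hernando and McGuire \cite{HM}: \emph{if $d\geq3$ is odd and is neither a Gold nor a Kasami--Welch number, then $S_d/S_3$ has an absolutely irreducible factor defined over $\FF_2$.} The first and last steps in the following proof are the arguments of \cite{AMR}.

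\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f$ is monic. By Lemma \ref{lem:criterion}, every stable irreducible factor of $S_f$ is trivial.

Let $D$ be odd. Then $\phi_f$ has no trivial factor, so it has no stable irreducible factor at all. Suppose that $D$ is neither a Gold nor a Kasami--Welch number, and let $P$ be the factor of $S_D/S_3$ given by \cite{HM}. Exactly one irreducible factor of $\phi_f$ has top form divisible by $P$. This factor is then stable, a contradiction.

If $D$ is a Gold number, $f-x^D$ is affine by Proposition \ref{prop:gold}. Otherwise $D=q^2-q+1$ with $q\geq4$. A factor of $\phi_f$ with more than half of the degree would be stable, so Theorem \ref{thm:kasami} gives $f=(x+b)^D+A(x)$. Here $b$ is the coefficient of $x^{D-1}$ in $f$, because $D-1$ is not a power of two. Hence $b\in F$ and $A\in F[x]$.

Finally, let $D=2d$ with $d\geq3$ odd. The top form $S_d^2/S_3$ of $\phi_f$ is divisible by $u=x_1+x_2$ exactly once. So a unique irreducible factor of $\phi_f$ has top form divisible by $u$. It is stable, hence trivial, hence equal to $u$. Thus $u^2$ divides $S_f$. Since
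\[ S_f\equiv u\,\bigl(f'(x_1)+f'(x_3)\bigr)\pmod{u^2}, \]
the derivative $f'$ is constant. Therefore $f=g^2+cx$ for some $c\in F$ and some $g\in F[x]$ of degree $d$. The polynomial $g$ is again APN on $F$. Applying the odd case to $g$ and squaring gives the result.
\end{proof}

\section{Further discussion on degrees divisible by four}

When the degree is divisible by four, the conclusion of Theorem \ref{thm:main} has to be modified, because one can compose a monomial with additive permutations.

\begin{example}
The additive polynomial $L(x)=x^4+x^2+x$ has its nonzero roots in $\FF_8\setminus\FF_2$, so it permutes $\FF_{2^n}$ whenever $3\nmid n$. Hence $L(x^{13})$ and $L(x)^{13}$ are APN on $\FF_{2^n}$ for all $n$ coprime to $6$. They have degree $52$ and are equivalent to $x^{13}$ on these fields. Yet they are not of the form $a(x+b)^{52}+A(x)$, since their derivatives are not constant. $\triangle$
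\end{example}

For such degrees the leading form $S_D$ is not squarefree. Different factors of $S_f$ can then share a component at infinity, and Lemma \ref{lem:firstorder} no longer applies. Results in this range can be found in \cite{Rod11,Cau,AHI}, and quadratic polynomials are treated in \cite{Quad}. Our arguments do not settle the conjecture in these degrees.

\begin{thebibliography}{99}
\small

\bibitem{AJD} C.~Agrinsoni, H.~Janwa and M.~Delgado, \emph{Resolution of the exceptional APN conjecture in the Gold degree case}, Des. Codes Cryptogr. (2025).

\bibitem{AHI} Y.~Aubry, F.~Herbaut and A.~Issa, \emph{Polynomials with maximal differential uniformity and the exceptional APN conjecture}, arXiv:2207.13945.

\bibitem{AMR} Y.~Aubry, G.~McGuire and F.~Rodier, \emph{A few more functions that are not APN infinitely often}, Contemp. Math. 518 (2010), arXiv:0909.2304.

\bibitem{BH} E.~Ballico and A.~Hefez, \emph{Non-reflexive projective curves of low degree}, Manuscripta Math. 70 (1991).

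\bibitem{CM} A.~Cafure and G.~Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. 12 (2006).

\bibitem{CCZ} C.~Carlet, P.~Charpin and V.~Zinoviev, \emph{Codes, bent functions and permutations suitable for DES-like cryptosystems}, Des. Codes Cryptogr. 15 (1998).

\bibitem{Cau} F.~Caullery, \emph{A new large class of functions not APN infinitely often}, arXiv:1309.7776.

\bibitem{DJ} M.~Delgado and H.~Janwa, \emph{Progress towards the conjecture on APN functions and absolutely irreducible polynomials}, arXiv:1602.02576.

\bibitem{Fer} E.~F\'erard, \emph{A infinite class of Kasami functions that are not APN infinitely often}, Contemp. Math. 686 (2017).

\bibitem{FOR} E.~F\'erard, R.~Oyono and F.~Rodier, \emph{Some more functions that are not APN infinitely often. The case of Gold and Kasami exponents}, Contemp. Math. 574 (2012).

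\bibitem{HM} F.~Hernando and G.~McGuire, \emph{Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions}, J. Algebra 343 (2011), arXiv:0903.2016.

\bibitem{JMW} H.~Janwa, G.~McGuire and R.~M.~Wilson, \emph{Double-error-correcting cyclic codes and absolutely irreducible polynomials over GF(2)}, J. Algebra 178 (1995).

\bibitem{JW} H.~Janwa and R.~M.~Wilson, \emph{Hyperplane sections of Fermat varieties in $P^3$ in char.~2 and some applications to cyclic codes}, Lecture Notes in Comput. Sci. 673 (1993).

\bibitem{Nyb} K.~Nyberg, \emph{Differentially uniform mappings for cryptography}, EUROCRYPT '93, Lecture Notes in Comput. Sci. 765 (1994).

\bibitem{Rod09} F.~Rodier, \emph{Borne sur le degr\'e des polyn\^omes presque parfaitement non-lin\'eaires}, Contemp. Math. 487 (2009).

\bibitem{Rod11} F.~Rodier, \emph{Functions of degree $4e$ that are not APN infinitely often}, Cryptogr. Commun. 3 (2011).

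\bibitem{Quad} \emph{A complete classification of quadratic exceptional APN polynomials}, preprint, arXiv:2612.41108.

\end{thebibliography}

\end{document}
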